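\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}

\title[Twists and duals of simple modules]{Twists and duals of simple modules of pro-$p$-Iwahori Hecke algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20G25}

\begin{document}
\begin{abstract}
Abe determined the twist by the involution $\iota$ and the linear dual of each simple module of a pro-$p$-Iwahori Hecke algebra in characteristic $p$.
We give a short proof of both results.
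It rests on the fact that $\iota$ exchanges the two adjoints of parabolic induction.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Abe-inv}, Abe described how two natural operations permute the simple modules of a pro-$p$-Iwahori Hecke algebra.
His computation of extension groups \cite{Abe-ext} builds on that paper.
Here we recover the description by a much shorter argument.

Fix a connected reductive group $G$ over a non-archimedean local field of residue characteristic $p$, and a field $C$ of characteristic $p$.
The Hecke $C$-algebra $\HH$ of a pro-$p$-Iwahori subgroup has two standard bases $\{T_x\}$ and $\{T_x^*\}$, indexed by a group $W(1)$ with a length function $\ell$.
The two operations on a right module $\pi$ are the following.
\begin{itemize}
\item The \emph{twist} $\pi^\iota$ is the pull-back of $\pi$ along the involution $\iota\colon T_x\mapsto(-1)^{\ell(x)}T_x^*$.
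\item The \emph{dual} $\pi^*$ is $\Hom_C(\pi,C)$, where $X\in\HH$ acts as the transpose of $\zeta(X)$ and $\zeta$ is the anti-involution $T_x\mapsto T_{x^{-1}}$.
\end{itemize}
The simple modules are the modules $I(P,\sigma,Q)$, where $\sigma$ is a simple supersingular module for the Levi subgroup of a parabolic subgroup $P$, and $P\subset Q\subset P(\sigma)$.
In notation explained below, Abe's formulas read
\[
I(P,\sigma,Q)^\iota\simeq I(P,\sigma^\iota,Q^c),\qquad
I(P,\sigma,Q)^*\simeq I(P',n_{w_Gw_P}\sigma^*,Q').
\]
They are Theorems~\ref{thm:twist} and~\ref{thm:dual}, where we also give the parameters of the supersingular modules on the right.

The proof in \cite{Abe-inv} constructs a morphism from parabolic induction to a second induction functor.
It then finds the kernel and image of this morphism on certain modules, using the Bernstein relations and the M\"obius function of a parabolic quotient of the Weyl group.
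We need none of this, and we do not use the Bernstein bases.
Instead we start from the description
\[
I(P,\sigma,Q)\simeq\cosoc I_Q\bigl(\soc I_P^Q(\sigma)\bigr).
\]
For a module induced from a simple module, the socle is detected by the left adjoint of induction and the cosocle by the right adjoint.
We show that duality preserves each adjoint, which gives the second formula.
The twist exchanges the two adjoints, which gives $I(P,\sigma,Q)^\iota\simeq I(P,\sigma^\iota,Q_1)$ for some $Q_1\subset Q^c$.
Equality is then forced, because twisting is injective on isomorphism classes.

Besides the presentation of $\HH$, we quote the basic properties of parabolic induction (Propositions~\ref{prop:loc} and~\ref{prop:ind}) and the classification of simple modules.
These are also inputs of Abe's proof.
We use no result of \cite{Abe-inv}.
That paper also has results on modules which are not simple, and we do not reprove those.

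Several ingredients are known, although we include their proofs.
The adjoints of parabolic induction are studied in \cite{Vig5,Abe-ind,OV}.
The full faithfulness of induction and the simplicity of the socle and cosocle above can be found in \cite{HV}.
The intertwiner of Lemma~\ref{lem:shift} and the effect of $\iota$ on induced modules appear in \cite[\S4]{Abe-ind}, and the right adjoint of a dual is computed in \cite[\S3.2]{Abe-ext}.
Proposition~\ref{prop:socle} uses the usual argument for a functor $\pi\mapsto\pi e$ with $e$ idempotent \cite[\S6.2]{Green}.
The exchange of adjoints is modelled on the behaviour of Jacquet functors under Aubert's duality \cite{Aubert}.
The two short computations with supersingular modules are essentially those of \cite{Abe-inv}.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:twist} sets up the two adjoints and treats the twist.
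Section~\ref{sec:dual} treats the dual with the same tools.

\section{Preliminaries}\label{sec:prelim}
All modules are right modules of finite dimension over $C$.
This includes every simple module, since $\HH$ is finite over its center, which is a finitely generated $C$-algebra \cite{Vig2}.

\subsection{Pro-$p$-Iwahori Hecke algebra}
Our reference is \cite{Vig1}.
Fix a maximal split torus, with centralizer $Z$ and normalizer $N$, and an alcove with a special vertex in its apartment.
Write $Z^0$ for the parahoric subgroup of $Z$ and $Z(1)$ for the pro-$p$ radical of $Z^0$, and put
\begin{gather*}
W(1)=N/Z(1),\qquad W=N/Z^0,\qquad W_0=N/Z,\\
\Lambda(1)=Z/Z(1),\qquad Z_\kappa=Z^0/Z(1).
\end{gather*}
Then $W=W_\aff\rtimes\Omega$, where $(W_\aff,S_\aff)$ is a Coxeter system and $\Omega$ consists of the elements of length zero.
The inverse images of $S_\aff$ and $\Omega$ in $W(1)$ are $S_\aff(1)$ and $\Omega(1)$.
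The elements of $N$ in the group generated by the root subgroups form, modulo $Z(1)$, a normal subgroup $W_\aff(1)$ of $W(1)$ which maps onto $W_\aff$.

The special vertex identifies $W_0$ with a subgroup of $W_\aff$.
We choose lifts $n_w\in W(1)$ of the $w\in W_0$ with $n_{vw}=n_vn_w$ whenever $\ell(vw)=\ell(v)+\ell(w)$.
Let $\Sigma$ be the reduced root system whose affine Weyl group is $W_\aff$, with positive roots $\Sigma^+$ and simple roots $\Delta$.
An element $\mu\in\Lambda(1)$ acts on the apartment by a translation $\nu(\mu)$, and $\langle\alpha,\nu(\mu)\rangle$ is an integer for $\alpha\in\Sigma$.
Put $\varepsilon(\alpha)=1$ if $\alpha$ is negative and $\varepsilon(\alpha)=0$ otherwise.
The length is given by \cite[Corollary~5.10]{Vig1}
\begin{equation}\label{eq:length}
\ell(n_v\mu)=\sum_{\alpha\in\Sigma^+}\lvert\langle\alpha,\nu(\mu)\rangle+\varepsilon(v\alpha)\rvert\qquad(v\in W_0,\ \mu\in\Lambda(1)).
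\end{equation}

Since $p=0$ in $C$, the defining relations of $\HH$ are
\[
T_xT_y=T_{xy}\quad\text{if }\ell(xy)=\ell(x)+\ell(y),\qquad T_s^2=c_sT_s\quad(s\in S_\aff(1)).
\]
Here $c_s\in C[Z_\kappa]$ commutes with $T_s$, and it lies in $C[Z_\kappa\cap W_\aff(1)]$ if $s\in W_\aff(1)$.
The $T_x^*$ satisfy the same braid relations, with $T_s^*=T_s-c_s$ for $s\in S_\aff(1)$ and $T_u^*=T_u$ for $u\in\Omega(1)$.
In particular $T_s^*T_s=0$.
The map $\iota$ is an involutive automorphism \cite[Proposition~4.23]{Vig1}, and $\zeta$ comes from inversion in $G$.
Applying $\zeta$ to the quadratic relation gives $\zeta(c_s)=c_{s^{-1}}$, and hence $\zeta(T_x^*)=T_{x^{-1}}^*$.

\subsection{Levi subalgebras}
Parabolic subgroups are standard, so they correspond to subsets $\Delta_P\subset\Delta$.
Objects attached to the Levi subgroup of $P$ carry an index $P$, as in $\HH_P$, $W_P(1)$, $W_{0,P}$, $\ell_P$, $T_x^P$, $T_x^{P*}$.
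Put
\[
\Sigma^P=\Sigma^+\setminus\Sigma_P^+,\qquad W_0^P=\{w\in W_0\mid w(\Delta_P)\subset\Sigma^+\}.
\]
The group $W_{0,P}$ permutes $\Sigma^P$.
Let $W_P^-(1)$ be the set of $n_v\mu\in W_P(1)$ with $\langle\alpha,\nu(\mu)\rangle\ge0$ for all $\alpha\in\Sigma^P$, and let $W_P^+(1)$ be the set of their inverses.
The elements $T_x^P$ with $x\in W_P^\pm(1)$ span a subspace $\HH_P^\pm$, which is also spanned by the corresponding $T_x^{P*}$.
Choose $\lambda_P^-\in\Lambda(1)$ central in $W_P(1)$ with $\langle\alpha,\nu(\lambda_P^-)\rangle>0$ for all $\alpha\in\Sigma^P$ \cite[Lemma~2.4]{Abe-ind}, and let $\lambda_P^+$ be its inverse.

\begin{prop}[{\cite[Theorem~1.4]{Vig5}}]\label{prop:loc}
The element $z_P^\pm=T^P_{\lambda_P^\pm}=T^{P*}_{\lambda_P^\pm}$ is central and invertible in $\HH_P$.
The space $\HH_P^\pm$ is a subalgebra, and $\HH_P$ is its localization at $z_P^\pm$.
The linear maps $j_P^\pm,j_P^{\pm*}\colon\HH_P^\pm\to\HH$ given by $j_P^\pm(T_x^P)=T_x$ and $j_P^{\pm*}(T_x^{P*})=T_x^*$ are algebra homomorphisms.
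\end{prop}

For $P\subset Q$, every construction can be made with the Levi subgroup of $Q$ in place of $G$.
We mark this by a superscript $Q$, as in $j_P^{Q-}$ or $I_P^Q$.

\subsection{Conjugation}
Suppose that $w\in W_0$ maps $\Delta_P$ onto $\Delta_{P_1}$.
Conjugation by $n_w$ then identifies the two Levi subgroups together with their pro-$p$-Iwahori subgroups.
So $T^P_x\mapsto T^{P_1}_{n_wxn_w^{-1}}$ is an isomorphism $\HH_P\to\HH_{P_1}$, which respects the second basis and commutes with $\zeta$.
We write $n_w\tau$ for the $\HH_{P_1}$-module obtained by transporting an $\HH_P$-module $\tau$.

Let $w_P$ be the longest element of $W_{0,P}$, and define $P'$ by $\Delta_{P'}=-w_G(\Delta_P)$.
The element $w_Gw_P\in W_0^P$ maps $\Delta_P$ onto $\Delta_{P'}$ and $\Sigma^P$ onto $-\Sigma^{P'}$.
We abbreviate $n_{w_Gw_P}$ to $n$.

\begin{lem}\label{lem:length}
Let $x\in W_P^-(1)$, $w\in W_0^P$ and $\lambda=\lambda_P^-$.
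\begin{enumerate}
\item $\ell(n_wx)=\ell(w)+\ell(x)$.
\item $\ell(\lambda n_w^{-1})=\ell(\lambda)-\ell(w)$.
\item Conjugation by $n$ maps $W_P^-(1)$ onto $W_{P'}^+(1)$, and $\ell(nxn^{-1})=\ell(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The element $w$ preserves the sign of each root in $\Sigma_P$ and makes exactly $\ell(w)$ roots of $\Sigma^P$ negative.
For $x=n_v\mu$, formula \eqref{eq:length} therefore gives
\begin{align*}
\ell(n_wx)&=\ell_P(x)+\sum_{\alpha\in\Sigma^P}\langle\alpha,\nu(\mu)\rangle+\ell(w),\\
\ell(n_w\lambda^{-1})&=\sum_{\alpha\in\Sigma^P}\langle\alpha,\nu(\lambda)\rangle-\ell(w).
\end{align*}
Comparing with the case $w=1$ proves (1) and (2).
Finally, $w_Gw_P$ maps $\Sigma_P^+$ onto $\Sigma_{P'}^+$ and $\Sigma^P$ onto $-\Sigma^{P'}$.
This gives the first part of (3), and it shows that \eqref{eq:length} has the same summands for $x$ and for $nxn^{-1}$.
\end{proof}

\subsection{Parabolic induction}
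The module induced from an $\HH_P$-module $\tau$ is
\[
I_P(\tau)=\Hom_{(\HH_P^-,j_P^{-*})}(\HH,\tau),\qquad(\varphi X)(Y)=\varphi(XY).
\]

\begin{prop}[{\cite[Lemma~3.9, Proposition~4.10, \S4.3]{Vig5}}]\label{prop:ind}
The following hold, functorially in $\tau$.
\begin{enumerate}
\item The map $\varphi\mapsto(\varphi(T_{n_w}))_{w\in W_0^P}$ is a bijection $I_P(\tau)\to\bigoplus_{W_0^P}\tau$. In particular $I_P$ is exact.
\item For $P\subset Q$, the map $\varphi\mapsto(X\mapsto\varphi(X)(1))$ is an isomorphism $I_Q(I_P^Q(\tau))\simeq I_P(\tau)$.
\item $I_P(\tau)\simeq n\tau\otimes_{(\HH_{P'}^+,j_{P'}^+)}\HH$.
\end{enumerate}
\end{prop}
See \cite[Proposition~2.21]{Abe-ind} for (3) in the present notation.

\subsection{Extensions and generalized Steinberg modules}
We follow \cite[\S4]{Abe-class}; see also \cite[\S3]{AHV}.
For $\alpha\in\Delta$, intersect $Z$ with the group generated by the root subgroups of $\pm\alpha$, and let $\Lambda_\alpha(1)\subset W_\aff(1)$ be the image of this intersection.
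Then $\nu(\Lambda_\alpha(1))$ consists of multiples of $\alpha^\vee$.
For an $\HH_P$-module $\sigma$, let $P(\sigma)$ be the parabolic subgroup corresponding to
\[
\Delta(\sigma)=\Delta_P\cup\{\alpha\in\Delta\mid\alpha\perp\Delta_P,\ \text{$T^P_\mu=1$ on $\sigma$ for all $\mu\in\Lambda_\alpha(1)$}\}.
\]

Let $P\subset Q\subset P(\sigma)$, and let $P_2$ correspond to $\Delta_Q\setminus\Delta_P$.
The \emph{extension} $e_Q(\sigma)$ is the unique $\HH_Q$-module on the space of $\sigma$ in which $T_x^{Q*}$ acts as $T_x^{P*}$ for $x\in W_P(1)$, and as the identity for $x\in W_{\aff,P_2}(1)$.
It embeds into $I_P^Q(\sigma)$ by $v\mapsto(X\mapsto vX)$.
Thus $M_Q=I_Q(e_Q(\sigma))$ is a submodule of $M_P=I_P(\sigma)$, and $M_{Q_1}\subset M_Q$ for $Q\subset Q_1\subset P(\sigma)$ \cite[\S4.5]{Abe-class}.
For $Q\subset P_0\subset P(\sigma)$ one sets
\[
\St_Q^{P_0}(\sigma)=I_Q^{P_0}(e_Q(\sigma))\Big/\sum_{Q\subsetneq Q_1\subset P_0}I_{Q_1}^{P_0}(e_{Q_1}(\sigma)).
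\]
By exactness and transitivity of induction,
\begin{equation}\label{eq:St}
I_{P_0}(\St_Q^{P_0}(\sigma))\simeq M_Q\Big/\sum_{Q\subsetneq Q_1\subset P_0}M_{Q_1}.
\end{equation}

\subsection{Supersingular modules}\label{subsec:ss}
Let $\HH_\aff$ be the subalgebra spanned by the $T_x$ with $x\in W_\aff(1)$.
In this context we lift elements of $S_\aff$ to $W_\aff(1)$, and use the same letter for an element and its lift.
For a character $\chi\colon Z_\kappa\cap W_\aff(1)\to C^\times$, put $S_{\aff,\chi}=\{s\in S_\aff\mid\chi(c_s)\ne0\}$.
Each subset $J\subset S_{\aff,\chi}$ gives a character $\Xi=\Xi_{J,\chi}$ of $\HH_\aff$ which extends $\chi$, with
\[
\Xi(T_s)=0\quad(s\in J),\qquad\Xi(T_s)=\chi(c_s)\quad(s\notin J).
\]
Let $V$ be a simple module of the stabilizer $\Omega(1)_\Xi$ on which $Z_\kappa\cap W_\aff(1)$ acts by $\chi$.
Then $\Xi\otimes V$ is a module over $\HH_\Xi=\HH_\aff C[\Omega(1)_\Xi]$, and
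\[
\pi_{\chi,J,V}=(\Xi\otimes V)\otimes_{\HH_\Xi}\HH
\]
is simple.
It is supersingular exactly when $J$ and $S_{\aff,\chi}\setminus J$ both generate finite groups.
For algebraically closed $C$, these are all the simple supersingular modules \cite{Ollivier}, \cite[Theorem~1.6]{Vig3}.

\subsection{Simple modules}
Let $\sigma$ be a simple supersingular $\HH_P$-module and $P\subset Q\subset P(\sigma)$.
Put $I(P,\sigma,Q)=I_{P(\sigma)}(\St_Q^{P(\sigma)}(\sigma))$.
If $\sigma=\pi_{\chi,J,V}$, we also write $I(P;\chi,J,V;Q)$.

\begin{thm}\label{thm:class}
The assignment $(P,\sigma,Q)\mapsto I(P,\sigma,Q)$ is a bijection from the isomorphism classes of such triples to the isomorphism classes of simple $\HH$-modules.
\end{thm}
This is \cite[Theorem~1.1]{Abe-class} for algebraically closed $C$.
It is extended to arbitrary $C$ in \cite{HV}, where $I_P$ is called coinduction.

\section{Twist}\label{sec:twist}
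We let $\iota$ act on every $\HH_P$ by
\[
\iota(T_x^P)=(-1)^{\ell(x)}T_x^{P*},
\]
where $\ell$ is the length function of $G$.
This is the involution $\iota_P$ of the Levi subgroup composed with $T_x^P\mapsto(-1)^{\ell(x)-\ell_P(x)}T_x^P$.
The latter map is an automorphism, because $(-1)^{\ell-\ell_P}$ is a character of $W_P(1)$ which is trivial on $Z_\kappa$ and on $S_{\aff,P}(1)$ (reflections have odd length).
So $\iota$ is an involutive automorphism of $\HH_P$.
Our $\sigma^\iota$ is written $\sigma^{\iota_P}_{\ell-\ell_P}$ in \cite{Abe-inv}.

\subsection{Parabolic induction}
Let $j\colon\HH_P^\pm\to\HH$ be one of the four maps of Proposition~\ref{prop:loc}, and restrict an $\HH$-module $\pi$ along $j$.
Since $z_P^\pm$ is central, Fitting's lemma splits $\pi$ into two $\HH_P^\pm$-submodules.
On the first, which we call $\pi[j]$, the element $z_P^\pm$ is invertible, and on the second it is nilpotent.
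Thus $\pi[j]$ is an $\HH_P$-module, and the functor $\pi\mapsto\pi[j]$ is exact.
For an $\HH_P$-module $\tau$ we have
\begin{equation}\label{eq:fitting}
\begin{aligned}
\Hom_{\HH_P^\pm}(\pi,\tau)&=\Hom_{\HH_P}(\pi[j],\tau),\\
\Hom_{\HH_P^\pm}(\tau,\pi)&=\Hom_{\HH_P}(\tau,\pi[j]).
\end{aligned}
\end{equation}
In particular $\pi[j]$ does not depend on the choice of $\lambda_P^\pm$.
Define
\[
L_P(\pi)=\pi[j_P^{-*}],\qquad R_P(\pi)=\pi[j_P^-].
\]

\begin{lem}\label{lem:shift}
There are natural isomorphisms $\pi[j_{P'}^+]\simeq nR_P(\pi)$ and $\pi[j_{P'}^{+*}]\simeq nL_P(\pi)$.
\end{lem}
\begin{proof}
Put $\lambda=\lambda_P^-$, $A=T_n$ and $B=T_{\lambda n^{-1}}$.
We may take $\lambda_{P'}^+=n\lambda n^{-1}$.
Lemma~\ref{lem:length} and the braid relations give
\[
AB=T_{n\lambda n^{-1}},\qquad BA=T_\lambda,\qquad T_{nxn^{-1}}A=T_{nx}=AT_x\quad(x\in W_P^-(1)).
\]
Right multiplication by $A$ maps the part of $\pi$ where $AB$ is invertible into the part where $BA$ is invertible, and $B$ maps it back.
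Both composites are bijective, so $A$ gives a bijection $\pi[j_{P'}^+]\to R_P(\pi)$.
By the third identity, it is $\HH_{P'}^+$-linear as a map to $nR_P(\pi)$, and hence $\HH_{P'}$-linear.
For the second isomorphism, replace $T$ by $T^*$ throughout.
\end{proof}

\begin{lem}\label{lem:adjoint}
The functor $L_P$ is left adjoint to $I_P$, the functor $R_P$ is right adjoint to $I_P$, and $L_PI_P\simeq\id\simeq R_PI_P$.
\end{lem}
\begin{proof}
The first adjunction follows from the definition of $I_P$ and \eqref{eq:fitting}.
The second follows from Proposition~\ref{prop:ind}(3), \eqref{eq:fitting} and Lemma~\ref{lem:shift}.

The map $I_P(\tau)\to\tau$, $\varphi\mapsto\varphi(1)$, is surjective, and it is $\HH_P^-$-linear with respect to $j_P^{-*}$.
To prove $L_PI_P\simeq\id$ it is enough to show that $T_\lambda^*$ kills its kernel, where $\lambda=\lambda_P^-$.
By Proposition~\ref{prop:ind}(1), this follows once we know that $T_\lambda^*T_{n_w}=0$ for $w\in W_0^P\setminus\{1\}$.

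Cut a reduced expression of $w$ at its first letter $s$ outside $W_{0,P}$, so that $w=vsu$ with $v\in W_{0,P}$.
For each simple reflection $t\in W_{0,P}$, the element $T_{n_t}=T_{n_t}^*+c_{n_t}$ lies in the image of $j_P^{-*}$.
Hence $T_{n_v}$ commutes with $T_\lambda^*=j_P^{-*}(z_P^-)$.
Since $s\in W_0^P$, Lemma~\ref{lem:length}(2) gives
\[
T_\lambda^*T_{n_w}=T_{n_v}T^*_{\lambda n_s^{-1}}(T^*_{n_s}T_{n_s})T_{n_u}=0.
\]

Finally, naturally in $\tau_1$ and $\tau$,
\[
\Hom(\tau_1,R_PI_P\tau)\simeq\Hom(I_P\tau_1,I_P\tau)\simeq\Hom(L_PI_P\tau_1,\tau)\simeq\Hom(\tau_1,\tau).
\]
So $R_PI_P\simeq\id$ by Yoneda's lemma.
\end{proof}

\begin{prop}\label{prop:socle}
Let $\tau$ be a simple $\HH_P$-module.
The socle and the cosocle of $I_P(\tau)$ are simple.
For a simple $\HH$-module $\pi$ we have
\begin{align*}
\pi\simeq\soc I_P(\tau)&\iff L_P(\pi)\simeq\tau,\\
\pi\simeq\cosoc I_P(\tau)&\iff R_P(\pi)\simeq\tau.
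\end{align*}
\end{prop}
\begin{proof}
If $\pi$ embeds into $I_P(\tau)$, then $L_P(\pi)$ is nonzero by adjunction and embeds into $L_PI_P(\tau)\simeq\tau$.
So $L_P(\pi)\simeq\tau$.
Conversely, such an isomorphism gives a nonzero map $\pi\to I_P(\tau)$.
Since $L_P$ is exact and $L_PI_P(\tau)$ is simple, $L_P$ kills all but one of the factors in a composition series of $I_P(\tau)$.
Hence the socle is simple.
The same argument with $R_P$ and reversed arrows treats the cosocle.
\end{proof}

\begin{cor}\label{cor:exchange}
For $P\subset Q$ and a simple $\HH_P$-module $\tau$,
\[
(\cosoc I_P^Q(\tau))^\iota\simeq\soc I_P^Q(\tau^\iota),\qquad(\soc I_P^Q(\tau))^\iota\simeq\cosoc I_P^Q(\tau^\iota).
\]
\end{cor}
\begin{proof}
We have $\iota\circ j_P^{Q-*}=j_P^{Q-}\circ\iota$, since both sides send $T_x^{P*}$ to $(-1)^{\ell(x)}T_x^Q$.
Also $\iota$ fixes the element at which we localize, up to sign.
Hence $L_P^Q(\pi^\iota)=R_P^Q(\pi)^\iota$ for every $\HH_Q$-module $\pi$, and Proposition~\ref{prop:socle} gives the first formula.
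For the second, apply the first to $\tau^\iota$ and twist.
\end{proof}

\subsection{Supersingular modules}
For a module $V$ of a subgroup of $\Omega_P(1)$, let $V_{\ell-\ell_P}$ be its product with the character $(-1)^{\ell-\ell_P}$.

\begin{lem}\label{lem:ss-twist}
Let $\sigma=\pi_{\chi,J,V}$ be a supersingular $\HH_P$-module, and put $J^c=S_{\aff,P,\chi}\setminus J$.
Then $\sigma^\iota\simeq\pi_{\chi,J^c,V_{\ell-\ell_P}}$.
This module is supersingular, and $P(\sigma^\iota)=P(\sigma)$.
\end{lem}
\begin{proof}
We have $\iota(T_s^P)=c_s-T_s^P$ for $s\in S_{\aff,P}(1)$, and $\iota(T_u^P)=(-1)^{\ell(u)}T_u^P$ for $u\in\Omega_P(1)$.
So $\iota$ preserves $\HH_{\aff,P}$, and $\Xi_{J,\chi}\circ\iota=\Xi_{J^c,\chi}$ has the same stabilizer as $\Xi_{J,\chi}$.
Twisting the tensor product which defines $\sigma$ gives the formula.
The criterion for supersingularity is symmetric in $J$ and $J^c$.

Let $\alpha\perp\Delta_P$ and $\mu\in\Lambda_\alpha(1)$.
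Then $\ell_P(\mu)=0$, and $\ell(\mu)$ is even because $\mu$ maps to a translation in $W_\aff$.
So $\iota$ fixes $T_\mu^P$, and $\Delta(\sigma^\iota)=\Delta(\sigma)$.
\end{proof}

\subsection{Steinberg modules}
Let $\sigma$ be a simple supersingular $\HH_P$-module and $P\subset Q\subset P(\sigma)$.
By Theorem~\ref{thm:class}, applied to the Levi subgroup of $Q$ and to $G$, the modules $e_Q(\sigma)=\St_Q^Q(\sigma)$, $\St_P^Q(\sigma)$ and $I(P,\sigma,Q)$ are simple.
The first is a submodule of $I_P^Q(\sigma)$, the second is a quotient of $I_P^Q(\sigma)$, and the third is a quotient of $I_Q(e_Q(\sigma))$.
So Proposition~\ref{prop:socle} gives
\begin{equation}\label{eq:describe}
\begin{gathered}
e_Q(\sigma)\simeq\soc I_P^Q(\sigma),\qquad\St_P^Q(\sigma)\simeq\cosoc I_P^Q(\sigma),\\
I(P,\sigma,Q)\simeq\cosoc I_Q(e_Q(\sigma)).
\end{gathered}
\end{equation}
Define $Q^c$ by $\Delta_{Q^c}=\Delta_P\cup(\Delta(\sigma)\setminus\Delta_Q)$.
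The map $Q\mapsto Q^c$ is an inclusion-reversing involution of the set of parabolic subgroups between $P$ and $P(\sigma)$.

\begin{lem}\label{lem:factors}
Each composition factor of $I_Q(\St_P^Q(\sigma))$ is isomorphic to $I(P,\sigma,Q_1)$ for some $Q_1$ with $P\subset Q_1\subset Q^c$.
\end{lem}
\begin{proof}
By \eqref{eq:St}, this module is the quotient of $M_P$ by the $M_{Q_0}$ with $P\subsetneq Q_0\subset Q$.
For $P\subset Q_1\subset P(\sigma)$, let $\overline M_{Q_1}$ be the image of $M_{Q_1}$ in it.
Given a composition factor $\pi$, choose $Q_1$ maximal such that $\pi$ occurs in $\overline M_{Q_1}$.
Then $\pi$ occurs in $\overline M_{Q_1}/\sum_{Q_2\supsetneq Q_1}\overline M_{Q_2}$, which by \eqref{eq:St} is a quotient of the simple module $I(P,\sigma,Q_1)$.
So $\pi\simeq I(P,\sigma,Q_1)$.
Moreover $0\ne\overline M_{Q_1}\subset\overline M_{Q_1\cap Q}$.
This forces $Q_1\cap Q=P$, that is, $Q_1\subset Q^c$.
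\end{proof}

\subsection{Simple modules}
\begin{thm}\label{thm:twist}
Let $\sigma=\pi_{\chi,J,V}$ be a supersingular $\HH_P$-module and $P\subset Q\subset P(\sigma)$.
Then $I(P,\sigma,Q)^\iota\simeq I(P,\sigma^\iota,Q^c)$.
In terms of parameters,
\[
I(P;\chi,J,V;Q)^\iota\simeq I(P;\chi,S_{\aff,P,\chi}\setminus J,V_{\ell-\ell_P};Q^c).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:ss-twist}, the two formulas are equivalent, and the previous subsection applies to $\sigma^\iota$ with the same map $Q\mapsto Q^c$.
Corollary~\ref{cor:exchange} and \eqref{eq:describe} give $e_Q(\sigma)^\iota\simeq\St_P^Q(\sigma^\iota)$, and then
\[
I(P,\sigma,Q)^\iota\simeq\soc I_Q(\St_P^Q(\sigma^\iota)).
\]
By Lemma~\ref{lem:factors}, $I(P,\sigma,Q)^\iota\simeq I(P,\sigma^\iota,Q_1)$ for some $Q_1\subset Q^c$.

We prove $Q_1=Q^c$ by descending induction on $Q$.
If $Q_1\subsetneq Q^c$, then $Q_1^c\supsetneq Q$, so the induction hypothesis gives
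\[
I(P,\sigma,Q_1^c)^\iota\simeq I(P,\sigma^\iota,Q_1)\simeq I(P,\sigma,Q)^\iota.
\]
Thus $I(P,\sigma,Q_1^c)\simeq I(P,\sigma,Q)$, which contradicts Theorem~\ref{thm:class}.
\end{proof}

\section{Dual}\label{sec:dual}
We write $\zeta$ also for the anti-involution $T_x^P\mapsto T^P_{x^{-1}}$ of $\HH_P$.
Conjugation commutes with $\zeta$, so the notation $n\tau^*$ is unambiguous.

\subsection{Parabolic induction}
\begin{prop}\label{prop:dual}
For a simple $\HH_P$-module $\tau$,
\[
(\soc I_P(\tau))^*\simeq\soc I_{P'}(n\tau^*),\qquad(\cosoc I_P(\tau))^*\simeq\cosoc I_{P'}(n\tau^*).
\]
\end{prop}
\begin{proof}
Inversion exchanges $W_{P'}^-(1)$ and $W_{P'}^+(1)$.
So $\zeta\circ j_{P'}^-=j_{P'}^+\circ\zeta$ and $\zeta\circ j_{P'}^{-*}=j_{P'}^{+*}\circ\zeta$, and also $\zeta(z_{P'}^-)=z_{P'}^+$.
The Fitting decomposition of a transposed operator is dual to that of the operator.
Together with Lemma~\ref{lem:shift}, this gives
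\[
L_{P'}(\pi^*)\simeq\pi[j_{P'}^{+*}]^*\simeq nL_P(\pi)^*,\qquad R_{P'}(\pi^*)\simeq\pi[j_{P'}^+]^*\simeq nR_P(\pi)^*
\]
for every $\HH$-module $\pi$.
Now apply Proposition~\ref{prop:socle}.
\end{proof}

\subsection{Supersingular modules}
\begin{lem}\label{lem:ss-dual}
Let $\sigma=\pi_{\chi,J,V}$ be a supersingular $\HH_P$-module.
Then $\sigma^*\simeq\pi_{\chi^{-1},J,V^*}$.
The $\HH_{P'}$-module $n\sigma^*$ is supersingular, and $P(n\sigma^*)=P(\sigma)'$.
\end{lem}
\begin{proof}
Put $\Xi=\Xi_{J,\chi}$.
From $\zeta(c_s)=c_{s^{-1}}$ we get $\chi^{-1}(c_s)=\chi(c_{s^{-1}})$.
Hence $S_{\aff,P,\chi^{-1}}=S_{\aff,P,\chi}$ and $\Xi\circ\zeta=\Xi_{J,\chi^{-1}}$, and this character has the same stabilizer as $\Xi$.
The algebra $\HH_P$ is graded by the group $W_P(1)/W_{\aff,P}(1)$, and $\HH_{P,\Xi}$ is the part supported on a subgroup.
Therefore $\Xi\otimes V$ is a direct summand of $\sigma$ as an $\HH_{P,\Xi}$-module, and $\Xi_{J,\chi^{-1}}\otimes V^*$ embeds into $\sigma^*$.
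This gives a nonzero map $\pi_{\chi^{-1},J,V^*}\to\sigma^*$, which is an isomorphism since both modules are simple.
By the criterion of \S\ref{subsec:ss}, $\sigma^*$ is supersingular, and so is its transport $n\sigma^*$.

Each $\Lambda_\alpha(1)$ is a group, so $\Delta(\sigma^*)=\Delta(\sigma)$.
The map $-w_G$ matches the simple roots orthogonal to $\Delta_P$ with those orthogonal to $\Delta_{P'}$.
For such a root $\alpha$ we have $w_Gw_P(\alpha)=w_G(\alpha)$, so $n\Lambda_\alpha(1)n^{-1}=\Lambda_{-w_G(\alpha)}(1)$.
Hence $\Delta(n\sigma^*)=-w_G(\Delta(\sigma))$.
\end{proof}

\subsection{Simple modules}
\begin{thm}\label{thm:dual}
Let $\sigma=\pi_{\chi,J,V}$ be a supersingular $\HH_P$-module and $P\subset Q\subset P(\sigma)$.
Then $I(P,\sigma,Q)^*\simeq I(P',n\sigma^*,Q')$.
In terms of parameters,
\[
I(P;\chi,J,V;Q)^*\simeq I(P';\chi',J',V';Q'),
\]
where $(\chi',J',V')$ is the transport of $(\chi^{-1},J,V^*)$ by $n=n_{w_Gw_P}$.
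\end{thm}
\begin{proof}
By Lemma~\ref{lem:ss-dual}, we have $P'\subset Q'\subset P(n\sigma^*)$ and the two formulas are equivalent.
Put $a=n_{w_Gw_Q}$ and $b=n_{w_Qw_P}$.
Their lengths add, so $n=ab$.

Since $\Delta_Q\setminus\Delta_P$ is orthogonal to $\Delta_P$, we have $-w_Q(\Delta_P)=\Delta_P$.
So \eqref{eq:describe} and Proposition~\ref{prop:dual} for the Levi subgroup of $Q$ give $e_Q(\sigma)^*\simeq\soc I_P^Q(b\sigma^*)$.
The element $w_Gw_Q$ maps $\Delta_Q$ onto $\Delta_{Q'}$ and $\Delta_P$ onto $\Delta_{P'}$.
Conjugation by $a$ therefore carries the functor $I_P^Q$ to $I_{P'}^{Q'}$, and
\[
a\,e_Q(\sigma)^*\simeq\soc I_{P'}^{Q'}(n\sigma^*)\simeq e_{Q'}(n\sigma^*).
\]
Using \eqref{eq:describe} and Proposition~\ref{prop:dual} again, now for $G$, we conclude that
\begin{align*}
I(P,\sigma,Q)^*&\simeq\cosoc I_{Q'}(a\,e_Q(\sigma)^*)\\
&\simeq\cosoc I_{Q'}(e_{Q'}(n\sigma^*))\simeq I(P',n\sigma^*,Q').\qedhere
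\end{align*}
\end{proof}

\end{document}
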